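\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\og}{{\scriptscriptstyle\le}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\rhonew}{\rho^{\rm new}}
\newcommand{\TF}{{\rm TangleFree}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\VLG}{VLG}
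\DeclareMathOperator{\snbc}{snbc}
\DeclareMathOperator{\legal}{legal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Expansions for Walks in Random Covers]
{Asymptotic Expansions for Walks in Random Covers:
Continuation, Cancellation, and Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Kohler expanded, in powers of $1/n$, the expected number of
strictly non-backtracking closed walks of a given homotopy type in a random
degree $n$ cover of a fixed graph. They showed that each coefficient, as a
function of the length of the walk, is a polyexponential plus an error of a
certain exponential growth.

Our first main result lowers this growth rate, under the same hypotheses, to a
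threshold that is best possible in general. In fact the generating function of
each coefficient continues meromorphically to the unit disc with a countable
set removed.

Our second main result identifies the polyexponential part after summation over
homotopy types, in the basic models over a base graph that need not be regular.
The large bases that come from the model all cancel, and an explicit sum over
tangles remains.

Our third main result gives the exact order of the probability of a large new
eigenvalue. For Hashimoto matrices, and for adjacency matrices over a regular
base, it gives a complete asymptotic expansion with an explicit leading
constant. In particular, the sharp bounds that Friedman and Kohler proved for
Ramanujan base graphs hold without the Ramanujan hypothesis, as they
conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

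This article concerns the expansion theorems of Friedman and Kohler \cite{FK2},
on which their proof of the relativized Alon conjecture for regular base graphs
is built. Fix a graph $B$, and consider the expected number of strictly
non-backtracking closed walks of length $k$ and of a fixed homotopy type in a
random cover of $B$ of degree $n$. Extending \cite{BS,F91,F08}, they expand this
number as
$$
c_0(k)+c_1(k)/n+c_2(k)/n^2+\cdots,
$$
and show that each $c_i(k)$ is a sum of polynomials times exponentials, up to an
error of roughly $\nu^k$.

Their theorems leave two matters open. First, $\nu$ is at least the Hashimoto
spectral radius of the smallest graph that the walks are allowed to trace out,
and this can be so large that the error term hides everything. Second, the
exponentials are not identified. This is why their sharp estimate for the
probability of violating the Alon bound \cite{FK6} requires $B$ to be regular
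and Ramanujan.

We settle both matters. For the first, we replace the Certified Dot Convolution
Lemma of \cite{FK2} with a lemma on analytic continuation, proved by letting
edge lengths take the value $\infty$ and using compactness. For the second, we
prove that, outside an event of probability $O(n^{-r})$ with $r$ arbitrary, a
large new eigenvalue is always caused by a subgraph of bounded size. We then
read off the coefficients from this fact, which reverses the usual direction of
the trace method. This second argument uses the theorem of Bordenave and
Collins \cite{BC}, and amplifies its probability bound with Talagrand's convex
distance inequality. Hence we do not obtain a new proof of the relativized Alon
conjecture itself. The base graph is fixed throughout, and we do not estimate
the implied constants.

Section~\ref{se_defs} recalls the definitions, and Section~\ref{se_main} states
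the theorems and compares them with earlier work. Section~\ref{se_cont} proves
the first theorem. Section~\ref{se_outline} states three lemmas behind the other
two theorems. These lemmas, and the counting estimates that accompany them, are
proved in Sections~\ref{se_counts}--\ref{se_hashimoto}, and
Section~\ref{se_finish} completes the proofs.

\section{Review of the Definitions}\label{se_defs}

Except in Subsection~\ref{su_local}, the terminology is that of
\cite[Section~2]{FK2}.

\subsection{Graphs and Walks}

A graph $G$ has vertices $V_G$, directed edges $E_G^{\rm dir}$, head and tail
maps $h,t$, and an involution $\iota$ that reverses directed edges. The orbits
of $\iota$ form the edge set $E_G$. Multiple edges, whole-loops, and half-loops
($\iota e=e$) are allowed; a half-loop adds one to the degree. The {\em order}
of $G$ is $\ord(G)=\#E_G-\#V_G$, and $G$ is {\em pruned} if all degrees are at
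least two.

We write $A_G$ for the adjacency matrix and $\lambda_1(G)$ for its largest
eigenvalue. The {\em Hashimoto matrix} $H_G$ is indexed by $E_G^{\rm dir}$; its
$(e,e')$ entry is $1$ if $he=te'$ and $e'\ne\iota e$, and is $0$ otherwise. Its
spectral radius is $\mu_1(G)$, and $\Trace(H_G^k)$ counts the strictly
non-backtracking closed (SNBC) walks of length $k$.

For $\bk\colon E_T\to\NN$, the graph $\VLG(T,\bk)$ is obtained from $T$ by
replacing each edge $e$ with a path of length $k(e)$; half-loops always have
length one. By \cite[Lemma~11.3]{FK2},
\begin{equation}\label{eq_mono}
\bk\le\bk'\quad\Longrightarrow\quad
\mu_1\bigl(\VLG(T,\bk)\bigr)\ge\mu_1\bigl(\VLG(T,\bk')\bigr).
\end{equation}
An SNBC walk orders and orients the subgraph that it visits, by first
encounter. A {\em bead} is a vertex of degree two with no loop. Suppressing all
beads but the initial vertex gives an ordered graph $T^\og$, the {\em homotopy
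type} of the walk, together with {\em edge lengths} $\bk\colon E_T\to\NN$. We
write $\snbc(T^\og,\ge\bxi;G,k)$ for the number of SNBC walks in $G$ of length
$k$, homotopy type $T^\og$, and edge lengths $\bk\ge\bxi$.

\subsection{Models}

A {\em $B$-graph} is a graph with a morphism to $B$. It is {\em \'etale}
(respectively, a {\em cover}) if this morphism is injective (respectively,
bijective) on the directed edges out of each vertex. For $B$-graphs $\psi,G$,
let $N_\psi=N_\psi(G)$ be the number of injective $B$-graph morphisms
$\psi\to G$, and let $\Aut(\psi)$ be the group of $B$-graph automorphisms of
$\psi$. Thus $N_\psi$ is the quantity $\#([\psi^\og_{/B}]\cap G)$ of \cite{FK2},
and $N_\emptyset=1$. If $\psi$ is \'etale then $\mu_1(\psi)\le\mu_1(B)$.

Permutations $\sigma(e)$ of $[n]$, for $e\in E_B^{\rm dir}$, with
$\sigma(\iota e)=\sigma(e)^{-1}$, define a cover $G$ on $V_B\times[n]$ in which
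$(te,j)$ is joined to $(he,\sigma(e)j)$. A {\em model} $\cC_n(B)$ is a
distribution on such covers, given for infinitely many $n$. A $B$-graph
{\em occurs} if for all large $n$ it embeds in $G$ with positive probability. A
graph occurs if it does so with some $B$-structure.

In the {\em basic models} of Friedman and Kohler, distinct edges of $B$ receive
independent permutations, as follows.
\begin{enumerate}
\item An edge that is not a loop receives a uniform permutation.
\item Either all whole-loops receive uniform permutations, or all receive
uniform $n$-cycles (the {\em cyclic} models).
\item Either $n$ is even and half-loops receive uniform perfect matchings, or
$n$ is odd and they receive uniform involutions with one fixed point.
\end{enumerate}
The non-cyclic model without half-loops is the {\em permutation model}. The
wider class of {\em algebraic} models is defined in
\cite[Subsection~2.8]{FK2}. We use that definition only through results of
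\cite{FK2}, which are stated in Section~\ref{se_main} and
Lemma~\ref{le_formula}.

\subsection{Asymptotic Expansions}

A function of $k$ is {\em of growth $\nu$} if it is $O((\nu+\epsilon)^k)$ for
each $\epsilon>0$. A {\em polyexponential} is a finite sum of terms
$p(k)\beta^k$ with $p$ a polynomial. The $\beta$ are its {\em bases}, and a term
of base $0$ means any finitely supported function. A polyexponential in several
variables is a linear combination of products of univariate ones. A function is
{\em $(B,\nu)$-bounded} if it is a function of growth $\nu$ plus a
polyexponential whose bases have modulus at most $\mu_1(B)$. A
{\em $(B,\nu)$-bounded expansion of order $r$} is an estimate
$$
f(k,n)=c_0(k)+\cdots+c_{r-1}(k)/n^{r-1}+O(1)g(k)/n^r,
\qquad 1\le k\le n^{1/2}/C,
$$
with each $c_i$ being $(B,\nu)$-bounded and $g$ of growth $\mu_1(B)$.

\subsection{Tangles}

A {\em $(\ge\nu,<r)$-tangle} is a connected graph $\psi$ with
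$\mu_1(\psi)\ge\nu$ and $\ord(\psi)<r$. The graphs with no such subgraph form
the class $\TF(\ge\nu,<r)$. For $\nu>1$, only finitely many
$(\ge\nu,<r)$-tangles are minimal under inclusion, up to isomorphism
(\cite[Lemma~9.2]{F08}; see \cite[Subsection~2.4]{FK2}). These are pruned,
because removing a leaf changes neither the order nor $\mu_1$.

\subsection{Local Operators}\label{su_local}

A {\em local operator} $P$ is given by finitely many walks $\gamma$ in $B$ and
complex $D\times D$ matrices $a_\gamma$. On a cover $G$, possibly infinite, it
acts on $\ell^2(V_G;\CC^D)$ by
$$
(P_Gf)(v)=\sum_\gamma a_\gamma f(v\gamma).
$$
Here $\gamma$ runs over the given walks that start under $v$, and $v\gamma$ is
the end of the lift of $\gamma$ from $v$. We have
$\|P_G\|\le\|P\|_1:=\sum_\gamma\|a_\gamma\|$. The adjacency operator is local.
So is each $H^\ell$, up to a direct summand equal to zero: take
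$D=\#E_B^{\rm dir}$, and store the value of a function at a directed edge in
the corresponding coordinate at its tail.

On a finite cover let $\Pi$ be the orthogonal projection that averages over
fibres; it commutes with $P_G$. A function is {\em new} if $\Pi f=0$. We write
$P_G^{\rm new}$ for the restriction of $P_G$ to new functions, and
$\rhonew(P_G)$ for the spectral radius of this restriction.

For a connected \'etale $B$-graph $\psi$, let $\widehat\psi$ be the cover
obtained by repeatedly supplying each missing edge with a fresh endpoint. Thus
$\widehat\psi$ is $\psi$ with trees attached. If $\psi$ is a tree then
$\widehat\psi$ is the universal cover $\widehat B$. An embedding of $\psi$ in a
cover $G$ extends to a covering map from $\widehat\psi$ to $G$.

\section{The Main Theorems}\label{se_main}

Fix an algebraic model over a graph $B$, a homotopy type $T^\og$ of SNBC walks,
edge lengths $\bxi\colon E_T\to\NN$, and a pruned $B$-graph $\psi$, possibly
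empty. Theorems~3.1--3.3 of \cite{FK2} state that
\begin{equation}\label{eq_f}
f(k,n)=\EE_{G\in\cC_n(B)}\bigl[N_\psi(G)\,\snbc(T^\og,\ge\bxi;G,k)\bigr]
\end{equation}
has a $(B,\nu_{\rm FK})$-bounded expansion of every order, where
$$
\nu_{\rm FK}=\max\Bigl(\mu_1^{1/2}(B),\ \mu_1\bigl(\VLG(T,\bxi)\bigr)\Bigr).
$$
The nonzero bases lie in a finite set $\cE$ of numbers of modulus at most
$\mu_1(B)$. These are the bases supplied by the regular languages of the model
\cite[Lemma~5.8]{FK2}, and are called there its eigenvalues. Let $\DD$ be the
open unit disc.

\begin{theorem}\label{th_cont}
In this setting let $c_i(k)$ be the coefficient of $n^{-i}$ in \eqref{eq_f},
and let $\cF$ be the set of graphs $\VLG(T,\bk)$, $\bk\ge\bxi$, that occur.
\begin{enumerate}
\item The series $\sum_kc_i(k)z^k$ continues meromorphically to
$\DD\setminus\Sigma$, where $\Sigma$ is countable and closed in $\DD$. If
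$z\in\Sigma$, then $1/z$ is a Hashimoto eigenvalue of a proper subgraph of a
member of $\cF$.
\item If $z$ is a pole, then either $z^{-m}\in\cE$ for some $m\in\NN$, or $1/z$
is a Hashimoto eigenvalue of a subgraph of a member of $\cF$.
\item The function \eqref{eq_f} has a $(B,\nu)$-bounded expansion of every
order, for every
$$
\nu>\nu_*:=\max\Bigl(1,\ \max_{e\in E_T}
\mu_1\bigl(\VLG(T\setminus e,\bxi)\bigr)\Bigr).
$$
The bases may be taken to be reciprocals of poles.
\end{enumerate}
\end{theorem}

If $\mu_1(B)>1$ then $\nu_*<\nu_{\rm FK}$, by the Perron--Frobenius theorem,
since a connected pruned graph with $\mu_1>1$ has an irreducible Hashimoto
matrix. By (2), a base of modulus greater than $\nu_{\rm FK}$ lies in $\cE$, so
we recover the description of the coefficients in \cite{FK2}. If $\ord(T)\le1$
then $\nu_*=1$. Example~\ref{ex_sharp} shows that (3) can fail at $\nu=\nu_*$.
That the term $\mu_1^{1/2}(B)$ can be lowered by admitting roots of the bases
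was remarked in \cite[Subsection~6.5]{FK2}; see also \cite{FK}, and see
\cite{F14} for a formal study of such generating functions. The new point is
the passage beyond $\mu_1(\VLG(T,\bxi))$.

In the remaining theorems, and from Section~\ref{se_outline} on, $B$ is
connected with $\mu_1(B)>1$ and maximum degree $d$, and $G$ is drawn from any
basic model. Summing over all homotopy types and removing the old eigenvalues
leads to
$$
Y_k(G)=\Trace(H_G^k)-\Trace(H_B^k).
$$
Let $\Psi_i(\nu)$ be the set of isomorphism classes of connected, pruned
$B$-graphs of order $i$ that occur and have $\mu_1\ge\nu$. Put
$$
\nu_i=\max\Bigl(\mu_1^{1/2}(B),\
\sup\{\mu_1(\psi): \psi\text{ is connected and occurs, }\ord(\psi)\le i\}\Bigr).
$$

\begin{theorem}\label{th_cancel}
Let $B$ be connected with $\mu_1(B)>1$, and consider a basic model over $B$.
\begin{enumerate}
\item For $\nu>\mu_1^{1/2}(B)$ and $r\in\NN$ there is a $C$ such that, for
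$1\le k\le n^{1/2}/C$,
\begin{equation}\label{eq_tf}
\EE\bigl[\II_{\TF(\ge\nu,<r)}\,Y_k\bigr]
=\sum_{i<r}\tilde c_i(k)/n^i+O\bigl(k^{2r+2}\mu_1^k(B)/n^r\bigr),
\end{equation}
where every $\tilde c_i$ is of growth $\nu$.
\item $\EE[Y_k]$ has an expansion with the same range and remainder. Its
coefficient $c_0$ is of growth $\mu_1^{1/2}(B)$. For $i\ge1$ and
$\nu>\nu_{i-1}$, the set $\Psi_i(\nu)$ is finite and
$$
c_i(k)=\sum_{\psi\in\Psi_i(\nu)}\frac{\Trace(H_\psi^k)}{\#\Aut(\psi)}
+\bigl(\text{a function of growth }\nu\bigr).
$$
In particular $c_i$ is of growth $\nu_i$, and of no smaller growth if
$\nu_i>\nu_{i-1}$.
\end{enumerate}
\end{theorem}

Expansions of tangle-free traces are obtained in \cite{FK3}, with an
undetermined polyexponential part in each coefficient. Part (1) says that for
$Y_k$ this part is absent. For the permutation model over a bouquet of $d/2$
whole-loops, the growth bound $\max((d-1)^{1/2},2i+1)$ comes from the work of
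Puder \cite{Pu}; see also \cite{FP}. Part (2) gives the corresponding bound over
every base graph, together with the leading terms.

For a local operator $P$ and $i\ge-1$, put
$$
\rho_i(P)=\sup\bigl\{\|P_{\widehat\psi}\|:
\psi\text{ is connected and occurs, }\ord(\psi)\le i\bigr\},
$$
so that $\rho_{-1}(P)=\|P_{\widehat B}\|$.

\begin{theorem}\label{th_prob}
Let $B$ be connected with $\mu_1(B)>1$, and consider a basic model over $B$.
\begin{enumerate}
\item Let $x>\mu_1^{1/2}(B)$ lie outside the countable set of values
$\mu_1(\psi)$ with $\psi$ occurring. For each $r\in\NN$, the events
$\rhonew(H_G)>x$ and $G\notin\TF(\ge x,<r)$ differ by an event of probability
$O(n^{-r})$, and
$$
\Prob[\rhonew(H_G)>x]=p_1/n+\cdots+p_{r-1}/n^{r-1}+O(n^{-r})
$$
for constants $p_i=p_i(x)$. If $\tau$ is the least $i$ with
$\Psi_i(x)\ne\emptyset$, then $p_i=0$ for $i<\tau$ and
$$
p_\tau=\sum_{\psi\in\Psi_\tau(x)}\frac1{\#\Aut(\psi)}.
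$$
\item Let $P$ be a local operator and $i\ge0$. If $x>\rho_{i-1}(P)$ then
$\Prob[\|P_G^{\rm new}\|>x]=O(n^{-i})$. If $\rho_{i-1}(P)<x<\rho_i(P)$, then
this probability is $\Theta(n^{-i})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co_alon}
Let $\tau$ be the least order of a connected graph $\psi$ that occurs and has
$\lambda_1(\psi)>\|A_{\widehat B}\|$. For all sufficiently small $\epsilon>0$,
$$
\Prob\bigl[\rhonew(A_G)>\|A_{\widehat B}\|+\epsilon\bigr]=\Theta(n^{-\tau}).
$$
(If there is no such $\psi$, read this as $O(n^{-r})$ for all $r$.) If $B$ is
$d$-regular, then Theorem~\ref{th_prob}(1) holds with $\rhonew(H_G)>x$ replaced
by $\rhonew(A_G)>x+(d-1)/x$. In this case $\tau$ is the {\em tangle power}, the
least order of a connected graph that occurs and has $\mu_1>(d-1)^{1/2}$.
\end{corollary}

The probability in Corollary~\ref{co_alon} was shown to tend to zero for
regular $B$ in \cite{FK,FK5,Bo}, and for all $B$, with uniform permutations and
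matchings, in \cite{BC}. Friedman and Kohler \cite{FK6}, extending \cite{F08},
determined it up to a constant factor when $B$ is regular and Ramanujan. They
did so by showing that the {\em algebraic power} of the model is $+\infty$,
which expresses that discarding finitely many tangles makes the probability
smaller than any given power of $1/n$. They conjectured the same for every $B$.
Theorem~\ref{th_prob}(1) and Lemma~\ref{le_local} establish this property for
every $B$.

Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} proved a quantitative
form of the theorem of \cite{BC}. They also proved a ``staircase theorem,''
which is Theorem~\ref{th_prob}(2) for the adjacency matrix in the permutation
model over a bouquet, with explicit dependence on $x$. Theorem~\ref{th_prob}(2)
extends the staircase to all base graphs and to all noncommutative polynomials
with matrix coefficients. The results of \cite{HMY,HX} reach much finer
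spectral scales than ours, but concern typical graphs. For example, the local
law of \cite{HX} for random covers is conditioned on an event that excludes
all bounded tangles.

\section{The Continuation Lemma and the Proof of Theorem~\ref{th_cont}}
\label{se_cont}

\subsection{Lengths and Multiplicities}

An SNBC walk in an ordered graph $X^\og$ is {\em legal} if it visits all of $X$
and induces the given ordering. Let $\legal(X^\og,\bfm)$ be the number of legal
walks that traverse each edge $e$ exactly $m(e)$ times. The next lemma is due
to Friedman and Kohler.

\begin{lemma}\label{le_formula}
Each $c_i$ in Theorem~\ref{th_cont} is a finite sum of functions
$$
k\mapsto\sum_{\bk\cdot\bfm=k}\phi(\bk)\legal(X^\og,\bfm),
\qquad \bk,\bfm\in\NN^{E_X},
$$
where $X^\og$ is a subdivision of $T^\og$, and $\phi$ is a polyexponential with
nonzero bases in $\cE$ that vanishes unless $\VLG(X,\bk)\in\cF$.
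\end{lemma}

\begin{proof}
For empty $\psi$, with $X=T$, see Lemmas~4.9 and~5.6 of \cite{FK2}. For general
$\psi$ see the proofs of Lemma~11.2 and Theorem~3.3 there, which give one term
for each pair homotopy type. In those formulas $\phi(\bk)$ is the coefficient
of $n^{-i}$ in the expected number of certain configurations containing
$\VLG(X,\bk)$, so it vanishes if this graph does not occur. The sums there are
restricted to those $\bk$ whose total along each $e\in E_T$ is at least
$\xi(e)$. This condition depends only on the truncations of the coordinates of
$\bk$ at $\max_e\xi(e)$. Its indicator is therefore a polyexponential with bases
$0$ and $1$, which we absorb into $\phi$.
\end{proof}

Let $e_1,\ldots,e_s$ be the oriented edges of $X^\og$ in order, and let $X_j$ be
the subgraph formed by the first $j$ of them. Attach a variable $x_j$ to both
directions of $e_j$. Let $M_j(\bx)$ be $H_{X_j}$ with each column multiplied by
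its variable. A legal walk factors uniquely as $e_1w_1e_2w_2\cdots e_sw_s$, with
$w_j$ a possibly empty walk in $X_j$, and every SNBC walk of this form is legal.
Hence, with $e_{s+1}=e_1$,
\begin{equation}\label{eq_L}
L(\bx):=\sum_{\bfm}\legal(X^\og,\bfm)\,\bx^{\bfm}
=\prod_{j=1}^s\Bigl(x_j\sum_{e\in E^{\rm dir}_{X_j}}
\bigl(I-M_j(\bx)\bigr)^{-1}_{e_j,e}\,(H_X)_{e,e_{j+1}}\Bigr).
\end{equation}
So $L$ is a polynomial divided by $Q(\bx)=\prod_j\det(I-M_j(\bx))$.

Let $\overline\NN=\NN\cup\{\infty\}$ be the one-point compactification. For
$z\in\DD$ and $\bk\in\overline\NN^s$ put $z^{\bk}=(z^{k_1},\ldots,z^{k_s})$,
with $z^\infty=0$; this is jointly continuous in $(z,\bk)$. If $\bk$ equals $1$
on half-loops, then
\begin{equation}\label{eq_det}
\det\bigl(I-M_j(z^{\bk})\bigr)=\det(I-zH_S),
\end{equation}
where $S$ is $\VLG(X_j,\bk)$ with the edges of infinite length omitted. Indeed,
for small $z$ both sides equal the product of $1-z^{\rm length}$ over the
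primitive SNBC walks of $S$, taken up to rotation.

\subsection{The Continuation Lemma}

\begin{lemma}[The Continuation Lemma]\label{le_cont}
Let $\phi\colon\NN^s\to\CC$ be a polyexponential with nonzero bases in $\cE$,
and let $Z$ be the closure of its support in $\overline\NN^s$. Let
$L(\bx)=\sum_{\bfm\in\NN^s}g(\bfm)\bx^{\bfm}$ be a polynomial divided by a
polynomial $Q$ with $Q(0)=1$. Then
$$
\Sigma=\{z\in\DD: Q(z^{\bk})=0\text{ for some }\bk\in Z\setminus\NN^s\}
$$
is countable and closed in $\DD$, and
$$
F(z)=\sum_{\bk,\bfm\in\NN^s}\phi(\bk)g(\bfm)z^{\bk\cdot\bfm}
=\sum_{\bk\in\NN^s}\phi(\bk)L(z^{\bk})
$$
continues meromorphically to $\DD\setminus\Sigma$. At a pole, either
$\beta z^m=1$ with $\beta\in\cE$ and $m\in\NN$, or $Q(z^{\bk})=0$ for some $\bk$
with $\phi(\bk)\ne0$.
\end{lemma}

\begin{proof}
Both $\phi$ and $g$ grow at most exponentially, so the series converges
absolutely near $0$. The set $Z\setminus\NN^s$ is compact and countable, and
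each $Q(z^{\bk})$ is a nonzero polynomial in $z$. Hence $\Sigma$ is closed and
countable, and $\DD\setminus\Sigma$ is connected. It suffices to continue $F$
to an arbitrary connected open set $W\ni0$ whose closure is a compact subset of
$\DD\setminus\Sigma$. Choose $\theta<1$ with $|z|\le\theta$ on $\overline W$.

A {\em box} is a product of $s$ sets, each a singleton $\{k_j\}\subset\NN$ or a
ray $[K_j,\infty]$. Boxes form a basis of open sets of $\overline\NN^s$. Call a
box {\em tame} if one of the following holds:
\begin{enumerate}
\item[(a)] it is a single point;
\item[(b)] it is disjoint from $Z$;
\item[(c)] $Q(\bx)\ne0$ whenever $z\in\overline W$, $x_j=z^{k_j}$ in the
singleton coordinates, and $|x_j|\le2\theta^{K_j}$ in the ray coordinates.
\end{enumerate}
A box inside a tame box is tame. Every point lies in a tame box; for a point
$\bk\in Z\setminus\NN^s$ this holds because $Q(z^{\bk})$ is bounded away from
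zero on $\overline W$. So finitely many tame boxes cover $\overline\NN^s$. Take
$K$ larger than all the integers that describe them, and large enough that the
factors of base $0$ in $\phi$ vanish from $K$ on. Partition $\overline\NN^s$
into the $K^s$ boxes whose factors are among $\{1\},\ldots,\{K-1\},[K,\infty]$.
Each of these is contained in any box of the cover that it meets, and so is
tame. We continue the sum over each of them separately.

In case (b) the sum is zero. In case (a) it is the rational function
$\phi(\bk)L(z^{\bk})$. Otherwise we are in case (c), and the set $I$ of ray
coordinates is nonempty. Put $x_j=z^{k_j}$ for $j\notin I$, and expand in the
other variables:
$$
L=\sum_{\bfm\in\NN^I}a_{\bfm}(z)\prod_{j\in I}x_j^{m_j}.
$$
By (c) and Cauchy's estimates, $a_{\bfm}$ is holomorphic on $W$ and
$|a_{\bfm}|\le C\prod_j(2\theta^K)^{-m_j}$. On this box $\phi$ is a linear
combination of products $\prod_{j\in I}k_j^{d_j}\beta_j^{k_j}$ with
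$\beta_j\in\cE$. Near $z=0$, one such product contributes
\begin{equation}\label{eq_box}
\sum_{\bfm\in\NN^I}a_{\bfm}(z)\prod_{j\in I}R_j(z^{m_j}),
\qquad
R_j(y)=\sum_{k\ge K}k^{d_j}(\beta_jy)^k=\frac{y^Kq_j(y)}{(1-\beta_jy)^{d_j+1}},
\end{equation}
where $q_j$ is a polynomial. Choose $m_0$ with $|\beta_j|\theta^{m_0}\le1/2$ for
all $j$, and let $E_j(z)=\prod_{m\le m_0}(1-\beta_jz^m)^{d_j+1}$. Then
$|E_j(z)R_j(z^m)|\le C\theta^{Km}$ on $W$, uniformly in $m$. After
multiplication by $\prod_jE_j$, the series \eqref{eq_box} therefore has
holomorphic terms bounded by $C\prod_j2^{-m_j}$. So \eqref{eq_box} is
meromorphic on $W$, with poles only at zeros of the $E_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_cont}}

\begin{proof}
Apply Lemma~\ref{le_cont} to each term of Lemma~\ref{le_formula}, using
\eqref{eq_L}, and let $\Sigma$ be the union of the resulting sets. A point
$\bk\in Z$ agrees in all its finite coordinates with some $\bk'$ in the support
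of $\phi$. So the graph $S$ in \eqref{eq_det} is a subgraph of
$\VLG(X,\bk')\in\cF$, and is a proper subgraph if $\bk\notin\NN^s$. This proves
(1) and (2).

The SNBC walks in a proper subgraph of $\VLG(T,\bk)$ avoid the whole path that
replaces some $e\in E_T$. By \eqref{eq_mono}, $\Sigma$ therefore misses the disc
$|z|<1/\nu_*$. For $\nu>\nu_*$ there are then only finitely many poles in
$|z|\le1/\nu$. Their principal parts generate a polyexponential, and what
remains of $c_i$ is of growth $\nu$. The bases have modulus at most $\mu_1(B)$
by (2), since graphs that occur are \'etale. The remainder term of the
expansion is that of \cite{FK2}. This proves (3).
\end{proof}

\begin{example}\label{ex_sharp}
Let $B$ and $T$ be bouquets of three whole-loops, and take the permutation
model, $\bxi=\mathbf 1$, and $\psi=\emptyset$. Then $\nu_{\rm FK}=5=\mu_1(B)$
and $\nu_*=3$. We claim that $c_2$ is not $(B,3)$-bounded.

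The generating function of $c_2$ is $\sum_{\bk}\phi(\bk)L(z^{\bk})$, where
$\phi(\bk)\ge1$ counts the \'etale $B$-structures on $\VLG(T,\bk)$. Since $H_T$
is the all-ones matrix minus the permutation matrix of $\iota$,
$$
\det\bigl(I-M_3(\bx)\bigr)
=\Bigl(1-\sum_j\frac{2x_j}{1+x_j}\Bigr)\prod_j(1-x_j^2).
$$
So for $\bk\in\NN^3$ the function $\det(I-M_3(z^{\bk}))$ has exactly one zero
$z_{\bk}$ in $(0,1)$. At that point the irreducible matrix $M_3$ has spectral
radius one, so $L(z^{\bk})\to+\infty$ as $z\uparrow z_{\bk}$, by \eqref{eq_L}.
The points $z_{(1,1,\ell)}$ increase strictly to $1/3$. Let $z_0$ be one of them
that solves no equation $\beta z^m=1$ with $\beta\in\cE$; this excludes finitely
many. As $z_0\notin\Sigma$, compactness shows that $Q(z_0^{\bk})=0$ for only
finitely many $\bk$. As $z_0<1/3$, each of these has $z_{\bk}=z_0$. Their terms
tend to $+\infty$, while the sum of all other terms is regular at $z_0$ by
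Lemma~\ref{le_cont}. So there are infinitely many poles in $|z|<1/3$, which
proves the claim.
\end{example}

\section{Outline of the Proofs of Theorems~\ref{th_cancel} and~\ref{th_prob}}
\label{se_outline}

Both theorems follow from subgraph counting and three lemmas. The first is the
main one.

\begin{lemma}[The Localization Lemma]\label{le_local}
For each local operator $P$, each $\epsilon>0$, and each $r\in\NN$, there is a
constant $L$ such that, with probability $1-O(n^{-r})$,
$$
\|P_G^{\rm new}\|\le\epsilon+
\max\bigl\{\|P_{\widehat\psi}\|:\psi\subset G\text{ connected},\
\#V_\psi\le L\bigr\}.
$$
\end{lemma}

Since $H_G$ is not normal, we apply this to a high power of $H$. That requires
a bound which is uniform in $\psi$.

\begin{lemma}\label{le_norm}
For $\nu\ge\mu_1^{1/2}(B)$, $\epsilon>0$, and $r\in\NN$ there is a $C$ such that
$\|H_{\widehat\psi}^\ell\|\le C(\nu+\epsilon)^\ell$ for all $\ell$ and all
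connected \'etale $\psi$ with $\ord(\psi)<r$ and $\mu_1(\psi)\le\nu$.
\end{lemma}

The third lemma goes in the other direction. For regular $B$ it is proved in
\cite{FK5}, by the methods of \cite{FT}.

\begin{lemma}\label{le_force}
Let $\psi$ be a connected \'etale $B$-graph with $\mu_1(\psi)>x>\mu_1^{1/2}(B)$.
For large $n$, every degree $n$ cover that contains $\psi$ has a real new
Hashimoto eigenvalue greater than $x$.
\end{lemma}

Lemmas~\ref{le_local} and~\ref{le_norm} bound the left side of \eqref{eq_tf} for
all $k$ and $n$. Taking $n$ near $\mu_1^{k/r}(B)$, with $r$ large, will turn
this into a bound on each coefficient.

\section{Lemmas on Subgraph Counts}\label{se_counts}

The arguments in this section are versions of those in \cite{BS,F91,F08,FK3}.
We give them in the form that we need.

In a basic model, a $B$-graph $U$ occurs exactly when it satisfies three
conditions: it is \'etale; it has no half-loops (for odd $n$, at most one over
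each half-loop of $B$); and, in the cyclic models, it has no cycle lying over a
single whole-loop. So if a connected $\psi$ occurs, then so does each finite
subgraph of $\widehat\psi$. If $U$ does not occur, then $N_U=0$ for $n>\#V_U$.
Suppose that $U$ occurs, with $b(v)$ vertices over $v$ and $a(e)$ edges over
$e$. Then for $n>2(\#V_U+\#E_U)$,
\begin{equation}\label{eq_EN}
\EE[N_U]=n^{-\ord(U)}\,
\frac{\prod_{v\in V_B}\prod_{0\le j<b(v)}(1-j/n)}
{\prod_{e\in E_B}\prod_{0\le j<a(e)}(1-\delta_e(j)/n)}.
\end{equation}
Here $\delta_e(j)$ is $j$, $j+1$, $2j+1$, or $2j$, according as $\sigma(e)$ is a
uniform permutation, $n$-cycle, perfect matching, or involution with one fixed
point.

\subsection{Orders of Subgraphs}

\begin{lemma}\label{le_sparse}
For any $K,r$ there is an $s$ such that, with probability $1-O(n^{-r})$, each
connected subgraph of $G$ with at most $K\log n$ vertices has order less
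than $s$.
\end{lemma}

\begin{proof}
A connected graph on $m$ vertices of order at least $s$ contains a spanning tree
with $s+1$ further edges. An \'etale tree is determined by the projection to $B$
of a depth-first traversal. So there are at most $(\#V_B)d^{2m}(dm^2)^{s+1}$
\'etale $B$-graphs of this form. For $m\le K\log n$ and large $n$, each has
expected count at most $2n^{-s}$, by \eqref{eq_EN}. Any $s>r+2K\log d$ will do.
\end{proof}

Let $\Br(U)$ be the set of directed edges of $U$ whose tail has degree at least
three.

\begin{lemma}\label{le_order}
If $U$ is pruned then $\#\Br(U)\le6\ord(U)$. If $S\subset U$ is also pruned,
then $\ord(S)\le\ord(U)$, with equality only if $U$ is the disjoint union of $S$
and some cycles.
\end{lemma}

\begin{proof}
Both claims follow from the identity
\begin{equation}\label{eq_order}
2\ord(U)=\sum_{v\in V_U}(\deg_Uv-2)+\#\{\text{half-loops of }U\},
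\end{equation}
whose terms are nonnegative and do not decrease in passing from $S$ to $U$.
\end{proof}

\begin{lemma}\label{le_gap}
For $x>1$ and $r\in\NN$ there is a $\nu<x$ such that no connected graph of order
less than $r$ has $\nu\le\mu_1<x$.
\end{lemma}

\begin{proof}
Otherwise there are connected graphs of order less than $r$, which we may take
to be pruned, whose values $\mu_1>1$ increase strictly. By \eqref{eq_order},
suppressing their beads produces only finitely many graphs. So a subsequence has
the form $\VLG(T,\bk_j)$ with $T$ fixed and $\bk_j$ nondecreasing in every
coordinate. This contradicts \eqref{eq_mono}.
\end{proof}

\subsection{A Crude Expansion}

\begin{lemma}\label{le_crude}
Let $\psi$ be a pruned $B$-graph, possibly empty. There is a $C$ such that for
each $r$ and for $1\le k\le n^{1/2}/C$,
$$
\EE\bigl[N_\psi\Trace(H_G^k)\bigr]
=\sum_{i<r}c_i^\psi(k)/n^i+O\bigl(k^{2r+2}\mu_1^k(B)/n^r\bigr).
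$$
Here $c_i^\psi=0$ for $i<\ord(\psi)$. If $\psi$ occurs, then
$c^\psi_{\ord(\psi)}(k)=\Trace(H_\psi^k)+c_0^\emptyset(k)$.
\end{lemma}

\begin{proof}
The left side is the sum of $\EE[N_U]$ over the isomorphism classes of triples
$(U,\psi\hookrightarrow U,w)$, where $w$ is an SNBC walk of length $k$, and $U$
occurs and is the union of $\psi$ and the subgraph visited by $w$. Build $U$
from $\psi$ by following $w$. Call a step a {\em coincidence} if it adds an edge
whose head is already present. If there are $j$ coincidences then
$\ord(U)\ge j-1$; also $\ord(U)\ge0$, as $U$ is pruned. Since $U$ is \'etale,
the triple is determined by the projection of $w$ to $B$, by its initial vertex
(a vertex of $\psi$ or a fresh one), and by the times and heads of the
coincidences. With $v=\#V_\psi$, there are therefore at most
$(v+1)(k(k+v))^j\Trace(H_B^k)$ triples with $j$ coincidences.

View \eqref{eq_EN} as a function of $y=1/n$. For a large constant $C_0$, it is
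holomorphic on $|y|\le y_0=1/(C_0k^2)$ and bounded there by $2y_0^{\ord(U)}$.
The sum over all triples is then $O(k^2\mu_1^k(B))$ on this disc. Cauchy's
estimates give the expansion for $1/n\le y_0/2$.

By Lemma~\ref{le_order}, $\ord(U)\ge\ord(\psi)$, with equality exactly when $w$
lies in $\psi$ or traces a cycle disjoint from $\psi$. If $\psi$ occurs, its
disjoint union with a cycle occurs if and only if the cycle does. This gives the
last two claims.
\end{proof}

\subsection{Counting Minimal Tangles}

Fix $\nu>1$ and $r$, and let $N$ be the number of subgraphs of $G$ that are
minimal $(\ge\nu,<r)$-tangles. Then $\binom Nj$ is a fixed, finite, nonnegative
combination of counts $N_U$, where each $U$ is a union of $j$ distinct minimal
tangles and so is pruned. Bonferroni's inequalities give
\begin{equation}\label{eq_bonf}
\Bigl|\,\II_{\TF(\ge\nu,<r)}-\sum_{j<m}(-1)^j\binom Nj\Bigr|\le\binom Nm.
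\end{equation}

\begin{lemma}\label{le_tangles}
\begin{enumerate}
\item If $m=2^{6r}$, then each $U$ in $\binom Nm$ has order at least $r$.
\item Let $r=i+1$, and suppose that no $(\ge\nu,<i)$-tangle occurs. Then
$\Psi_i(\nu)$ is finite, $N=\sum_{\psi\in\Psi_i(\nu)}N_\psi/\#\Aut(\psi)$ for
large $n$, and each $U$ in $\binom N2$ that occurs has order at least $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each component of $U$ has a vertex of degree at least three. At a vertex of
degree two, a pruned subgraph contains both incident edges or neither. So a
pruned subgraph is determined by its intersection with $\Br(U)$, and
$m\le2^{6\ord(U)}$.

(2) A minimal tangle that occurs lies in $\Psi_i(\nu)$. Conversely, a member of
$\Psi_i(\nu)$ contains a minimal tangle of order $i$, and equals it by
Lemma~\ref{le_order}. If the union of two such tangles had order $i$, the same
lemma would place one inside the other, and they would coincide.
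\end{proof}

\section{Proof of the Localization Lemma}\label{se_local}

Fix $P$. Let $R\ge1$ bound the lengths of its walks, and put
$\rho=\|P_{\widehat B}\|$. We write $\|f\|$ for the $\ell^2$ norm and
$\|f\|_\infty=\max_v|f(v)|$.

\subsection{Two Known Results}

\begin{theorem}[Bordenave--Collins \cite{BC}]\label{th_BC}
Suppose that the $\sigma(e)$ are uniform perfect matchings on half-loops, and
uniform permutations on all other edges. Then $\|P_G^{\rm new}\|\to\rho$ in
probability.
\end{theorem}

In \cite{BC} this takes the following form. Restricted to the vectors of sum
zero, the $\sigma(e)$ converge strongly in probability to the generators of a
free product $\Gamma$ of copies of $\mathbb Z$ and $\mathbb Z/2\mathbb Z$, in its
regular representation. As is standard, this gives convergence of norms for
polynomials with matrix coefficients, and $P$ is such a polynomial. The limit is
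the norm of $P$ on the cover with vertex set $V_B\times\Gamma$, which is a
disjoint union of copies of $\widehat B$.

The second result is the convex distance inequality, due to Talagrand \cite{Ta}
for one permutation and to McDiarmid \cite{McD} for several; see also
\cite[Theorem~2.1]{LM}.

\begin{theorem}\label{th_Tal}
Let $\pi=(\pi_e)$ be a finite family of independent uniform permutations of
$[n]$, let $\cA$ be an event of probability at least $1/2$, and let $\kappa>0$.
With probability at least $1-2e^{-\kappa^2/16}$, $\pi$ has the following
property: for every nonnegative vector $\alpha=(\alpha_{e,j})$ there is a
$\pi'\in\cA$ with
$$
\sum_{(e,j):\ \pi_e(j)\ne\pi_e'(j)}\alpha_{e,j}\le\kappa\|\alpha\|.
$$
\end{theorem}

\subsection{First Step: Functions with Small Entries}

Consider the following property of a cover $G$:
\begin{equation}\label{eq_flat}
\|P_Gf\|\le(\rho+\epsilon)\|f\|+C\|\Pi f\|+C(\log n)^{1/2}\|f\|_\infty
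\qquad\text{for all }f.
\end{equation}
We show that it holds with probability at least $1/2$, and then that this
probability can be amplified. The idea of using Talagrand's inequality with
weights built from a test vector goes back to Alon, Krivelevich and Vu
\cite{AKV}.

For covers $G,G'$ on $V_B\times[n]$, let $\Diff(G,G')$ be the set of vertices
$(te,j)$ with $\sigma(e)j\ne\sigma'(e)j$ for some $e\in E_B^{\rm dir}$. The
operators $P_G$ and $P_{G'}$ agree on functions supported at $G$-distance more
than $R$ from this set. Hence
\begin{equation}\label{eq_perturb}
\|(P_G-P_{G'})f\|^2\le4\|P\|_1^2\sum_{v\in\Diff(G,G')}w(v),
\qquad w(v)=\sum_{\dist_G(u,v)\le R}|f(u)|^2.
\end{equation}
A ball of radius $R$ has at most $b=d^{R+1}$ vertices. So
$w\le b\|f\|_\infty^2$ and $\sum_vw(v)\le b\|f\|^2$, whence
\begin{equation}\label{eq_w}
\|w\|\le b\,\|f\|\,\|f\|_\infty.
\end{equation}

\begin{lemma}\label{le_seed}
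In each basic model, for each $\epsilon>0$ there is a $C$ such that
\eqref{eq_flat} holds with probability tending to one.
\end{lemma}

\begin{proof}
In the setting of Theorem~\ref{th_BC}, write $f=(f-\Pi f)+\Pi f$ and take
$C=\|P\|_1$. For the other models we use couplings. By \eqref{eq_perturb},
property \eqref{eq_flat} passes from $G$ to $G'$, with a larger $C$, whenever
$\#\Diff(G,G')=O(\log n)$.

Consider the non-cyclic model of odd degree. Take a cover from the even model of
degree $n-1$, with projection $\Pi'$, and let every permutation fix $n$. Write
$f=f_1+f_2$, where $f_2$ is the part on $V_B\times\{n\}$. Then
$\|f_2\|\le(\#V_B)^{1/2}\|f\|_\infty$ and
$\|\Pi'f_1\|\le2\|\Pi f_1\|\le2\|\Pi f\|+2\|f_2\|$. So this cover satisfies
\eqref{eq_flat} with probability tending to one. Now, independently for each
edge of $B$, choose $j\in[n]$ uniformly. Conjugate $\sigma(e)$ by the
transposition $(j\ n)$ if $e$ is a half-loop, and compose it with $(j\ n)$
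otherwise. The result has the required law, and only $O(1)$ vertices are
affected.

For the cyclic models, start with a uniform permutation on each whole-loop.
Choose a uniform point in each of its cycles, and compose with a uniform cyclic
permutation of the chosen points. The result is an $n$-cycle whose law is
invariant under conjugation, and hence uniform. A uniform permutation has at
most $2\log n$ cycles with probability tending to one, and then only $O(\log n)$
vertices are affected.
\end{proof}

\begin{lemma}\label{le_amplify}
In each basic model, for each $\epsilon>0$ and $r\in\NN$ there is a $C$ such
that \eqref{eq_flat} holds with probability at least $1-2n^{-r}$ for large $n$.
\end{lemma}

\begin{proof}
Orient $B$, and generate $G$ from independent uniform permutations $\pi_e$. Put
$\sigma(e)=\pi_e$ when $\sigma(e)$ is to be uniform. Otherwise put
$\sigma(e)=\pi_e\omega_e\pi_e^{-1}$, with $\omega_e$ a fixed permutation of the
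required cycle type. Let $\cA$ be the event that \eqref{eq_flat} holds with
$\epsilon/2$ and the corresponding constant from Lemma~\ref{le_seed}. Take
$\kappa=4(r\log n)^{1/2}$, and suppose that $\pi$ has the property in
Theorem~\ref{th_Tal}.

Each value $\sigma(e)^{\pm1}j$ is certified by at most two coordinates of
$\pi_e$, in the sense that any $\pi'$ agreeing with $\pi$ there gives the same
value. In the uniform case the coordinate is $j$ or $\pi_e^{-1}j$. In the other
case the coordinates are $\pi_e^{-1}j$ and $\omega_e^{\pm1}\pi_e^{-1}j$. Let
$I(v)$ be the set of coordinates that certify the edges out of the vertex $v$.
Then $\#I(v)\le2d$, and each coordinate lies in at most four of the sets $I(v)$.

Given $f$, define $w$ by \eqref{eq_perturb}, and put
$\alpha_c=\sum_{v:\,c\in I(v)}w(v)$. By Cauchy--Schwarz,
$\|\alpha\|^2\le8d\|w\|^2$. Choose $\pi'\in\cA$ for this $\alpha$, and let $G'$
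be its cover. If $v\in\Diff(G,G')$, then $\pi$ and $\pi'$ differ somewhere in
$I(v)$. So \eqref{eq_perturb} and \eqref{eq_w} give
$$
\|(P_G-P_{G'})f\|^2\le4\|P\|_1^2\,\kappa\|\alpha\|
\le C_1\kappa\,\|f\|\,\|f\|_\infty,
$$
where $C_1$ depends only on $P$ and $B$. Therefore
$$
\|P_Gf\|\le\|P_{G'}f\|+\frac\epsilon2\|f\|
+\frac{C_1\kappa}{2\epsilon}\|f\|_\infty .
$$
As $\pi'\in\cA$ and $f$ was arbitrary, $G$ satisfies \eqref{eq_flat}.
\end{proof}

\subsection{Second Step: Cutting Out the Large Entries}

We twice use the standard device of cutting a function along a layer that
carries little of its mass.

\begin{proof}[Proof of Lemma~\ref{le_local}]
We prove the bound with $5\epsilon$ in place of $\epsilon$. Take $C$ from
Lemma~\ref{le_amplify}, and an integer $J\ge1$ with
$\|P\|_1J^{-1/2}\le\epsilon$. Put $K=C^2\epsilon^{-2}d^{2RJ+1}$, take $s$ from
Lemma~\ref{le_sparse}, and put $L=(s+1)d^{2RJ}$. Assume that $G$ satisfies the
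conclusions of both lemmas. Let $\Lambda$ be the maximum in
Lemma~\ref{le_local}. Taking $\psi$ to be one vertex shows that
$\Lambda\ge\rho$.

Let $f$ be a new function of norm one, and let
$$
U=\bigl\{v:|f(v)|>\epsilon C^{-1}(\log n)^{-1/2}\bigr\}.
$$
Then $\#U\le C^2\epsilon^{-2}\log n$. So the subgraph $S$ induced on the
vertices within distance $2RJ$ of $U$ has at most $K\log n$ vertices. One of the
$J$ shells
$$
\{v:2Rj<\dist(v,U)\le2R(j+1)\},\qquad0\le j<J,
$$
carries at most $1/J$ of $\|f\|^2$. Write $f=f_{\rm in}+f_{\rm sh}+f_{\rm out}$
for the parts inside, on, and outside this shell; if $U$ is empty then
$f=f_{\rm out}$. We have $\|P_Gf_{\rm sh}\|\le\epsilon$. Since $\Pi f=0$ and
$f-f_{\rm out}$ is supported in $S$, we have
$\|\Pi f_{\rm out}\|^2\le(K\log n)/n$. As $f_{\rm out}$ vanishes on $U$,
\eqref{eq_flat} gives, for large $n$,
\begin{equation}\label{eq_out}
\|P_Gf_{\rm out}\|\le\Lambda\|f_{\rm out}\|+3\epsilon.
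\end{equation}

In each component of $S$ choose a root and a breadth-first spanning tree. At
most $s$ edges of the component lie outside this tree, and depth changes by at
most one along any edge of $S$. For $q\ge0$, let the $q$-th {\em band} consist
of the vertices of depth in $[2Rq,2R(q+1))$. For some residue class modulo $J$,
the bands with $q$ in that class carry at most $1/J$ of $\|f_{\rm in}\|^2$. Let
$f'$ be $f_{\rm in}$ set to zero on those bands, so that
$\|P_G(f_{\rm in}-f')\|\le\epsilon$.

For each $q$ in that class, delete from $S$ the edges between depths $2Rq+R-1$
and $2Rq+R$. Let $\psi_1,\psi_2,\ldots$ be the components of what is left. Each
is spanned by at most $s+1$ trees of height less than $2RJ$, and so has at most
$L$ vertices. Let $f_a$ be the part of $f'$ on $\psi_a$. A walk in $G$ of length
at most $R$ from the support of $f_a$ stays in $S$ and uses no deleted edge, so
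it stays in $\psi_a$. Hence $P_Gf_a$ is supported in $\psi_a$ and equals
$P_{\widehat\psi_a}f_a$. It follows that
$$
\|P_Gf'\|^2=\sum_a\|P_Gf_a\|^2\le\Lambda^2\|f'\|^2.
$$
The supports of $f'$ and $f_{\rm out}$ are more than $2R$ apart, so $P_Gf'$ and
$P_Gf_{\rm out}$ have disjoint supports. With \eqref{eq_out} this gives
$\|P_G(f'+f_{\rm out})\|\le\Lambda+3\epsilon$. Restoring the two discarded
parts, we get $\|P_Gf\|\le\Lambda+5\epsilon$.
\end{proof}

\section{Proofs of the Lemmas on Hashimoto Matrices}\label{se_hashimoto}

\subsection{Proof of Lemma~\ref{le_norm}}

\begin{proof}
Removing a leaf of $\psi$ does not change $\widehat\psi$. So we may assume that
$\psi$ is pruned, or is one vertex with at most a half-loop, in which case
$H_\psi=0$. Sort the directed edges of $\widehat\psi$ into those that point
towards $\psi$, those in $\psi$, and those that point away. Then
$H_{\widehat\psi}$ is block triangular, with blocks of norm at most $d$. Its
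$\ell$-th power is a sum of $O(\ell^2)$ products, each made of powers of
diagonal blocks and at most two off-diagonal blocks. As $\epsilon$ is arbitrary,
it suffices to prove the bound for each diagonal block.

We use the fact that the squared norm of a nonnegative matrix is at most its
largest row sum times its largest column sum. The $\ell$-th power of the first
block has row sums at most one. Its column sums are at most the number of
non-backtracking walks of length $\ell+1$ in $B$, which is of growth $\mu_1(B)$.
This handles the first block, and the third is symmetric to it.

It remains to bound $H_\psi^\ell$ for pruned $\psi$. By reversal of walks it
suffices to bound row sums. A non-backtracking walk has no choice at a vertex of
degree two. So for $e,e'\in\Br(\psi)$ there is at most one non-backtracking walk
$e=e_0,e_1,\ldots,e_p=e'$ with $p\ge1$ and no intermediate edge in $\Br(\psi)$.
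Let $M(y)_{e,e'}$ be $y^p$ if there is one, and $0$ otherwise. For $0<y<1/\nu$,
the series $\sum_jM(y)^j$ is bounded entrywise by the convergent series
$\sum_\ell y^\ell H_\psi^\ell$. So $M(1/\nu)$ has spectral radius at most one.

Put $z=1/(\nu+\epsilon)<1$. Then $M(z)\le z\nu M(1/\nu)$ entrywise, so $M(z)$ has
spectral radius at most $z\nu<1$. It has at most $6r$ rows, by
Lemma~\ref{le_order}, and its entries lie in $[0,1]$. Hence
$|\det(I-M(z))|\ge(1-z\nu)^{6r}$. By Cramer's rule, the sum of the entries of
$\sum_jM(z)^j$ is at most a constant $C'=C'(\nu,\epsilon,r)$. A non-backtracking
walk of $\ell$ steps from a given directed edge is determined by the sequence of
edges of $\Br(\psi)$ that it uses. If this sequence is nonempty, it contributes
at least $z^\ell$ to that sum. So each row sum of $H_\psi^\ell$ is at most
$1+C'z^{-\ell}$.
\end{proof}

\subsection{Proof of Lemma~\ref{le_force}}

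We recall the computation behind the Ihara--Bass formula \cite{Ba}. Let $\Deg_G$
be the diagonal matrix of degrees, and let
$$
\Delta_G(u)=I-uA_G+u^2(\Deg_G-I).
$$
Let $\mu\ne0,\pm1$. If $H_Gg=\mu g$ and $f(v)=\sum_{te=v}g(e)$, then
$\mu g(e)=f(he)-g(\iota e)$. Combining this with the same equation for
$\iota e$ gives
\begin{equation}\label{eq_ihara}
(\mu^2-1)g(e)=\mu f(he)-f(te).
\end{equation}
Summing over $te=v$ gives $\Delta_G(1/\mu)f=0$. Conversely, if
$\Delta_G(1/\mu)f=0$, then \eqref{eq_ihara} defines a $g$ with
$\sum_{te=v}g(e)=f(v)$ and $H_Gg=\mu g$. On a finite cover, $f$ is new if and
only if $g$ is. Therefore
\begin{equation}\label{eq_criterion}
\mu\text{ is a new eigenvalue of }H_G
\iff\Delta_G(1/\mu)\text{ is singular on new functions}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le_force}]
Let $g\ge0$ be an eigenvector of $H_\psi$ for $\mu=\mu_1(\psi)$, let $f$ be as
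above, and put $q(u)=\langle f,\Delta_\psi(u)f\rangle$. Then $q(1/\mu)=0$.
Expanding both sides shows that
$$
-(1-u^2)q'(u)-2uq(u)
=\sum_{e\in E_\psi^{\rm dir}}\bigl(f(he)-uf(te)\bigr)\bigl(f(te)-uf(he)\bigr).
$$
At $u=1/\mu$ the right side is a positive multiple of $\sum_eg(e)g(\iota e)$.
This sum is positive: take $e$ with $g(e)>0$ whose tail maximizes $f$, and then
\eqref{eq_ihara} gives $g(\iota e)>0$. So $q'(1/\mu)<0$, and we may fix
$u\in(1/\mu,1/x)$ with $q(u)<0$.

Extend $f$ to $\widehat\psi$, multiplying by $u$ at each step away from $\psi$.
The extension is in $\ell^2$, because $u^2\mu_1(B)<1$. Direct substitution shows
that $\Delta_{\widehat\psi}(u)f$ vanishes outside $\psi$ and equals
$\Delta_\psi(u)f$ on $\psi$. By truncation we obtain a finitely supported
$f_0\ge0$ with $\langle f_0,\Delta_{\widehat\psi}(u)f_0\rangle=-\eta<0$.

Let $G\supset\psi$ be a cover, extend the inclusion to a covering map
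$p\colon\widehat\psi\to G$, and put
$F(v)=(\sum_{p(v')=v}f_0(v')^2)^{1/2}$. Then $\|F\|=\|f_0\|$ and
$\langle F,\Deg_GF\rangle=\langle f_0,\Deg_{\widehat\psi}f_0\rangle$.
Cauchy--Schwarz, applied to the lifts of each directed edge of $G$, gives
$\langle F,A_GF\rangle\ge\langle f_0,A_{\widehat\psi}f_0\rangle$. Hence
$\langle F,\Delta_G(u)F\rangle\le-\eta$. The support of $F$ has bounded size, so
$\|\Pi F\|=O(n^{-1/2})$. For large $n$ the quadratic form of $\Delta_G(u)$ is
therefore negative at the new function $F-\Pi F$. As $\Delta_G(0)=I$, there is a
$u'\in(0,u)$ for which $\Delta_G(u')$ is singular on new functions. By
\eqref{eq_criterion}, $1/u'>x$ is a new eigenvalue.
\end{proof}

\section{Proofs of Theorems~\ref{th_cancel} and~\ref{th_prob}}\label{se_finish}

We begin with the estimate common to both proofs.

\begin{lemma}\label{le_key}
For $\nu>\mu_1^{1/2}(B)$, $\epsilon>0$, and $r\in\NN$,
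$$
\Prob\bigl[G\in\TF(\ge\nu,<r)\text{ and }\rhonew(H_G)>\nu+\epsilon\bigr]
=O(n^{-r}).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{le_norm}, applied with $\epsilon/2$, there is an $\ell$ such that
$\|H^\ell_{\widehat\psi}\|+1\le(\nu+\epsilon)^\ell$ for all connected \'etale
$\psi$ with $\ord(\psi)<r$ and $\mu_1(\psi)\le\nu$. Apply Lemma~\ref{le_local}
to $P=H^\ell$, with error $1$, to obtain $L$. By \eqref{eq_EN}, with probability
$1-O(n^{-r})$ every subgraph of $G$ on at most $L$ vertices has order less than
$r$. If $G$ is also tangle-free, each connected subgraph of this size has
$\mu_1<\nu$. Outside an event of probability $O(n^{-r})$, a tangle-free $G$
therefore has
$\rhonew(H_G)^\ell\le\|(H_G^\ell)^{\rm new}\|\le(\nu+\epsilon)^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_cancel}]
Write $\mu=\mu_1(B)$.

(1) Use \eqref{eq_bonf} with $m=2^{6r}$. By Lemma~\ref{le_crude} and
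\eqref{eq_EN}, each $\EE[\binom NjY_k]$ has an expansion of the form
\eqref{eq_tf}. By the same results and Lemma~\ref{le_tangles}(1),
$\EE[\binom Nm|Y_k|]=O(k^{2r+2}\mu^k/n^r)$. This proves \eqref{eq_tf}, and it
remains to bound the coefficients.

First, $\tilde c_i$ does not depend on $r>i$. Indeed, for $r'>r$, the two
indicators differ only if $G$ contains a minimal $(\ge\nu,<r')$-tangle of order
at least $r$. For fixed $k$ this changes the expectation by $O(n^{-r})$, by
Lemma~\ref{le_crude} and \eqref{eq_EN}.

Next, $Y_k$ is the sum of the $k$-th powers of $O(n)$ new eigenvalues, each of
modulus at most $\mu$. So Lemma~\ref{le_key} and \eqref{eq_tf} give, for each
$\epsilon>0$ and all $n\ge C^2k^2$,
$$
\Bigl|\sum_{i<r}\tilde c_i(k)/n^i\Bigr|
\le C'k^{2r+2}\,n\bigl((\nu+\epsilon)^k+\mu^k/n^r\bigr).
$$
Apply this at the degrees $n,3n,\ldots,(2r-1)n$, which have the same parity.
Inverting a fixed Vandermonde matrix, we see that each term $\tilde c_i(k)/n^i$
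obeys the same bound, with a larger $C'$. Now let $n$ be the least admissible
degree with $n\ge\mu^{k/r}$; this exceeds $C^2k^2$ for large $k$. We obtain
$$
\tilde c_i(k)=O\bigl(k^{2r+2}\mu^{k(i+1)/r}(\nu+\epsilon)^k\bigr).
$$
As $\epsilon>0$ and $r>i$ are arbitrary, $\tilde c_i$ is of growth $\nu$.

(2) The expansion exists by Lemma~\ref{le_crude}, and
$c_0(k)=c_0^\emptyset(k)-\Trace(H_B^k)$. For $\nu>1$ there are no
$(\ge\nu,<1)$-tangles. So (1) with $r=1$ shows that $c_0$ is of growth $\nu$ for
every $\nu>\mu^{1/2}$, and hence of growth $\mu^{1/2}$.

Let $i\ge1$, $\nu>\nu_{i-1}$, and $r=i+1$. Lemma~\ref{le_tangles}(2) applies.
With \eqref{eq_bonf} for $m=2$, it gives, for fixed $k$,
$$
\EE[Y_k]=\EE\bigl[\II_{\TF(\ge\nu,<r)}Y_k\bigr]
+\sum_{\psi\in\Psi_i(\nu)}\frac{\EE[N_\psi Y_k]}{\#\Aut(\psi)}+O(n^{-i-1}).
$$
Comparing coefficients of $n^{-i}$ by means of Lemma~\ref{le_crude}, we find
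$$
c_i(k)=\tilde c_i(k)+
\sum_{\psi\in\Psi_i(\nu)}\frac{\Trace(H_\psi^k)+c_0(k)}{\#\Aut(\psi)}.
$$
Both $\tilde c_i$ and $c_0$ are of growth $\nu$, which proves the formula. If
$\nu>\nu_i$ the sum is empty, so $c_i$ is of growth $\nu_i$. If
$\nu_{i-1}<\nu<\nu_i$, then the largest $\mu_1(\psi)$ in the sum is $\nu_i$. The
last claim follows, since the traces are nonnegative and
$\limsup_k\Trace(H_\psi^k)^{1/k}=\mu_1(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_prob}]
(1) By Lemma~\ref{le_gap} there is a $\nu\in(\mu_1^{1/2}(B),x)$ with
$\TF(\ge\nu,<r)=\TF(\ge x,<r)$. By Lemma~\ref{le_key}, the probability that $G$
lies in this class and has $\rhonew(H_G)>x$ is $O(n^{-r})$. Conversely, there
are finitely many minimal $(\ge x,<r)$-tangles, and those that occur have
$\mu_1>x$, by the hypothesis on $x$. By Lemma~\ref{le_force}, for large $n$
every $G$ outside the class has $\rhonew(H_G)>x$. This proves the first claim.

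The expansion now follows from \eqref{eq_bonf}, Lemma~\ref{le_tangles}(1), and
\eqref{eq_EN}. It has no constant term because tangles have positive order.
Taking $r=\tau+1$ and using Lemma~\ref{le_tangles}(2), we see that the
probability is
$$
\sum_{\psi\in\Psi_\tau(x)}\frac{\EE[N_\psi]}{\#\Aut(\psi)}+O(n^{-\tau-1}),
$$
and \eqref{eq_EN} gives the leading term.

(2) Apply Lemma~\ref{le_local} with $r=i+1$ and $\epsilon<x-\rho_{i-1}(P)$.
Outside an event of probability $O(n^{-r})$, the inequality
$\|P_G^{\rm new}\|>x$ forces $G$ to have a subgraph of order at least $i$ on at
most $L$ vertices. This has probability $O(n^{-i})$, by \eqref{eq_EN}.

Suppose also that $x<\rho_i(P)$. Then there are a connected $\psi$ of order $i$
that occurs, and a finitely supported $f$ on $\widehat\psi$, with
$\|P_{\widehat\psi}f\|>x\|f\|$. Enlarge $\psi$ to a finite connected subgraph of
$\widehat\psi$ that contains all walks of length at most $R$ from the support of
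$f$, where $R$ is as in Section~\ref{se_local}. It still occurs and has order
$i$. If $\psi\subset G$, then $\|P_Gf\|=\|P_{\widehat\psi}f\|$ and
$\|\Pi f\|=O(n^{-1/2})$, so $\|P_G^{\rm new}\|>x$ for large $n$. Every subgraph
of $\psi$ has order at most $i$, so a union of two copies of $\psi$ has order at
least $i$. By \eqref{eq_EN}, $\EE[N_\psi]\sim n^{-i}$ and
$\EE[N_\psi^2]=O(n^{-i})$. Hence
$\Prob[N_\psi>0]\ge\EE[N_\psi]^2/\EE[N_\psi^2]\ge cn^{-i}$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_alon}]
The norm $\|A_{\widehat\psi}\|$ is the supremum of $\lambda_1$ over the finite
connected subgraphs of $\widehat\psi$ that contain $\psi$. These have the order
of $\psi$, and occur if $\psi$ does. Hence
$\rho_{\tau-1}(A)=\|A_{\widehat B}\|<\rho_\tau(A)$, and
Theorem~\ref{th_prob}(2) gives the first claim.

Let $B$ be $d$-regular. By \eqref{eq_criterion}, a number $\mu\ne0,\pm1$ is a
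new eigenvalue of $H_G$ exactly when $\mu+(d-1)/\mu$ is a new eigenvalue of
$A_G$. If the latter number is real and $|\mu|>(d-1)^{1/2}$, then $\mu$ is real.
So for $x>(d-1)^{1/2}$ the events $\rhonew(H_G)>x$ and
$\rhonew(A_G)>x+(d-1)/x$ coincide. Comparing the two parts of
Theorem~\ref{th_prob} for $x$ near $(d-1)^{1/2}$ identifies $\tau$ with the
tangle power.
\end{proof}

\begin{thebibliography}{CGTV}

\bibitem[AKV]{AKV} N.~Alon, M.~Krivelevich, and V.~H. Vu, \emph{On the
concentration of eigenvalues of random symmetric matrices}, Israel J. Math.
\textbf{131} (2002).

\bibitem[Ba]{Ba} H.~Bass, \emph{The Ihara--Selberg zeta function of a tree
lattice}, Internat. J. Math. \textbf{3} (1992).

\bibitem[Bo]{Bo} C.~Bordenave, \emph{A new proof of Friedman's second eigenvalue
theorem and its extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{53} (2020).

\bibitem[BC]{BC} C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts
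and polynomials of random permutation matrices}, Ann. of Math. \textbf{190}
(2019).

\bibitem[BS]{BS} A.~Broder and E.~Shamir, \emph{On the second eigenvalue of
random regular graphs}, 28th Symposium on Foundations of Computer Science, 1987.

\bibitem[CGTV]{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp, and
R.~van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem[F91]{F91} J.~Friedman, \emph{On the second eigenvalue and random walks
in random $d$-regular graphs}, Combinatorica \textbf{11} (1991).

\bibitem[F08]{F08} J.~Friedman, \emph{A proof of Alon's second eigenvalue
conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008).

\bibitem[F14]{F14} J.~Friedman, \emph{Formal zeta function expansions and the
frequency of Ramanujan graphs}, arXiv:1406.4557.

\bibitem[FK]{FK} J.~Friedman and D.~Kohler, \emph{The relativized second
eigenvalue conjecture of Alon}, arXiv:1403.3462.

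\bibitem[FK2]{FK2} J.~Friedman and D.~Kohler, \emph{On the relativized Alon
eigenvalue conjecture II: Asymptotic expansion theorems for walks},
arXiv:1911.05705.

\bibitem[FK3]{FK3} J.~Friedman and D.~Kohler, \emph{On the relativized Alon
second eigenvalue conjecture III: Asymptotic expansions for tangle-free
Hashimoto traces}, arXiv:1911.05710.

\bibitem[FK5]{FK5} J.~Friedman and D.~Kohler, \emph{On the relativized Alon
second eigenvalue conjecture V: Proof of the relativized Alon conjecture for
regular base graphs}, arXiv:1911.06620.

\bibitem[FK6]{FK6} J.~Friedman and D.~Kohler, \emph{On the relativized Alon
second eigenvalue conjecture VI: Sharp bounds for Ramanujan base graphs},
arXiv:1911.05775.

\bibitem[FP]{FP} J.~Friedman and D.~Puder, \emph{A note on the trace method for
random regular graphs}, Israel J. Math. \textbf{256} (2023).

\bibitem[FT]{FT} J.~Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana
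theorems and error-correcting codes}, SIAM J. Discrete Math. \textbf{19} (2005).

\bibitem[HMY]{HMY} J.~Huang, T.~McKenzie, and H.-T. Yau, \emph{Ramanujan
property and edge universality of random regular graphs}, arXiv:2412.20263.

\bibitem[HX]{HX} J.~Huang and R.~Xu, \emph{Local law and eigenvector
delocalization for random lifts}, arXiv:2610.37463.

\bibitem[LM]{LM} M.~J. Luczak and C.~McDiarmid, \emph{Concentration for locally
acting permutations}, Discrete Math. \textbf{265} (2003).

\bibitem[McD]{McD} C.~McDiarmid, \emph{Concentration for independent
permutations}, Combin. Probab. Comput. \textbf{11} (2002).

\bibitem[Pu]{Pu} D.~Puder, \emph{Expansion of random graphs: new proofs, new
results}, Invent. Math. \textbf{201} (2015).

\bibitem[Ta]{Ta} M.~Talagrand, \emph{Concentration of measure and isoperimetric
inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995).

\end{thebibliography}

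\end{document}
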